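# A short proof of finite rigidity for flip graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinkle proved that the flip graph of a marked surface, with two exceptions, contains a finite rigid set for any given target surface. We give a short, self-contained proof that treats all these surfaces at once. The flip graph grows from a finite subgraph by repeatedly completing squares and pentagons, and the number of rooted embeddings cannot increase along the way. The same argument shows that the rigid set can be chosen independently of the target.

## 1. Introduction

A *surface* is compact, connected and orientable, with a finite nonempty set of marked points and at least one marked point on each boundary component. The *flip graph* $\mathcal F(S)$ has a vertex for each triangulation of $S$, that is, each maximal set of pairwise disjoint isotopy classes of essential arcs. Two triangulations are adjacent if they differ in exactly one arc.

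An *embedding* of graphs is an injective graph homomorphism. A finite subgraph $X\subseteq\mathcal F(S)$ is a *finite rigid set for $(S,S')$* if every embedding $X\to\mathcal F(S')$ extends uniquely to an embedding $\mathcal F(S)\to\mathcal F(S')$.

Write $S_{0,0,(1,1)}$ for the annulus with exactly two marked points, one on each boundary component, and $S_{1,1}$ for the torus with one marked point.

**Theorem A** (Shinkle [9, Theorem 1.1]). *Let $S\not\cong S_{0,0,(1,1)},S_{1,1}$, and let $S'$ be any surface. Then there is a finite rigid set for $(S,S')$.*

### Previous work

Apart from low-complexity cases, Korkmaz and Papadopoulos [7] showed that automorphisms of the flip graph of a punctured surface come from homeomorphisms. Aramayona, Koberda and Parlier [1] showed that embeddings of flip graphs come from embeddings of surfaces, again with finitely many exceptions. Shinkle [9] proved Theorem A and showed that it fails for each excluded surface and a suitable $S'$. Sadanand and Shinkle [8] applied the theorem to arc complexes.

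To my knowledge, the only previous proof of Theorem A is the one in [9]. It has four parts:

1. a compactness argument for embeddings of balls (Proposition 3.1);
2. a classification of paths of length two (Lemma 3.2);
3. for sufficiently complicated $S$, a case analysis that finds auxiliary arcs, followed by an analysis of how their images can lie in $S'$ (Lemmas 5.1 and 5.2);
4. for six remaining surfaces with infinite flip graph, an inspection of hand-drawn pictures of those graphs (Section 5 and Appendix A).

### What is new

The main point is Proposition 3: completing squares and pentagons is *by itself* enough to generate $\mathcal F(S)$ from a finite subgraph. Its proof is one induction, carried out inside a single square or pentagon at each step. It replaces parts 3 and 4, so no list of small surfaces, drawing of a flip graph, or analysis of arc configurations in $S'$ is needed. Part 1 becomes the fact that a nonincreasing sequence of nonnegative integers is eventually constant. What we need from part 2 is proved in a few lines.

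The proof of Theorem A occupies Sections 2–4. Section 5 deduces the following strengthening. In [9] the rigid set depends on $S'$.

**Theorem B.** *Let $S\not\cong S_{0,0,(1,1)},S_{1,1}$. Then $\mathcal F(S)$ is an increasing union of finite subgraphs, each of which is a finite rigid set for $(S,S')$ for every surface $S'$.*

As in [9], we obtain no explicit bound on the size of the rigid sets.

### Sources of ideas

The use of squares and pentagons goes back to [7, 1]. Combining it with the cocompactness of the target is due to Shinkle [9]. Growing a subgraph by adding uniquely determined vertices is in the spirit of the rigid expansions of [2, 6]. The two local detours in Proposition 3 were used by Bell, Disarlo and Tang [3, Section 3] to study hyperplanes of the polygonalisation complex, and related detours appear in [1]. We prove everything we use, except the standard facts recalled next.

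## 2. Squares and pentagons

The following facts are standard; see [5] and [4, Sections 2–3]. The graph $\mathcal F(S)$ is connected and locally finite. For a sphere with at most two marked points, or an unpunctured monogon or bigon, it is a single vertex. In all other cases a triangulation $T$ cuts $S$ into a fixed number of triangles. These can be glued in only finitely many ways, so $\mathcal F(S)$ has finitely many orbits of vertices under its automorphism group.

We treat triangles, and polygons assembled from them, as abstract polygons whose sides are *labelled* by arcs or boundary segments. Each arc $a\in T$ labels exactly two sides of triangles. If both belong to one triangle, that triangle is *folded*. Otherwise $a$ is *flippable* in $T$. In that case, gluing the two triangles along $a$ gives a quadrilateral, and replacing $a$ by the other diagonal $a'$ gives a triangulation $T_a$. We call this quadrilateral *the quadrilateral of the edge $TT_a$*. Two of its sides may have the same label.

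The neighbours of $T$ are exactly the triangulations $T_a$. The arcs $a$ and $a'$ cross, so no triangulation contains both.

A *short cycle* is a cycle of length four or five. The next two lemmas hold in every flip graph.

**Lemma 1.** *Let $T_a,T,T_b$ be consecutive vertices of a short cycle. Then the other neighbour of $T_a$ on the cycle is $(T_a)_b$, and the other neighbour of $T_b$ is $(T_b)_a$.*

*Proof.* The other neighbour of $T_a$ is $V=(T_a)_x$ for some $x\ne a'$. Thus $a'\in V$, and so $a\notin V$. Suppose $x\ne b$. Then $b\in V$, and so $b'\notin V$. Now $a,b',x$ are three distinct arcs of $T_b$ missing from $V$, although $V$ is at most two flips from $T_b$. Hence $x=b$. The other assertion is symmetric. ∎

In particular, three consecutive vertices of a short cycle determine the remaining vertices and their order.

Say that an edge *carries* an arc if the arc belongs to both endpoints of the edge and labels at most one side of its quadrilateral.

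**Lemma 2.** *Suppose the edge $TV$ carries $c$, and $c$ is flippable in one of $T,V$. Then $c$ is flippable in both, and $T_c,T,V,V_c$ are consecutive vertices of a short cycle.*

*Proof.* Let $Q$ be the quadrilateral of $TV$. If $c$ labels no side of $Q$, then the two triangles adjacent to $c$ lie outside $Q$. The two flips commute and give a square.

If $c$ labels exactly one side of $Q$, then the triangle on the other side of $c$ lies outside $Q$. Attach it to $Q$ along $c$ to form a pentagon $P$. Number the corners of $P$ cyclically from $1$ to $5$ so that $Q=1234$ and $c=14$. Keeping all other arcs fixed, the five triangulations of $P$ give the closed walk

$$
\{13,14\}\overset{1234}{\longleftrightarrow}\{14,24\}\overset{1245}{\longleftrightarrow}\{24,25\}\overset{2345}{\longleftrightarrow}\{25,35\}\overset{1235}{\longleftrightarrow}\{13,35\}\overset{1345}{\longleftrightarrow}\{13,14\}.
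\tag{1}
$$

Here each vertex is named by its diagonals, and each edge is marked with its quadrilateral. The first edge is $TV$, and the two edges next to it flip $c$.

In both cases the closed walk has length at most five and never backtracks, so its vertices are distinct. ∎

An arc that labels two sides of $Q$ belongs to every vertex of (1), and labels no other side or diagonal of $P$. An edge of (1) therefore carries it unless the quadrilateral of that edge has both of those sides.

## 3. Generating the flip graph

From now on, fix $S\not\cong S_{0,0,(1,1)},S_{1,1}$ and a vertex $U$ of $\mathcal F(S)$. Let $X_0$ be the union of all paths of length at most two starting at $U$. Obtain $X_{n+1}$ from $X_n$ by adding every short cycle that has two consecutive edges in $X_n$. Each $X_n$ is finite and connected.

**Proposition 3.** $\bigcup_n X_n=\mathcal F(S)$.

*Proof.* Call an edge *reached* if it lies in some $X_n$. If two consecutive edges of a short cycle are reached, then all its edges are. Lemma 2 therefore gives the following rule.

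> $(\ast)$ If a reached edge $TV$ carries an arc $a$ that is flippable in $T$, then $a$ is flippable in $V$, and $TT_a$ is reached if and only if $VV_a$ is reached.

We show by induction on $d(U,T)$ that every edge at $T$ is reached. This holds by definition if $d(U,T)\le1$. Otherwise let $W,V,T$ be the last three vertices of a geodesic from $U$ to $T$. Call a vertex *old* if it is closer to $U$ than $T$ is. All neighbours of $W$, including $V$, are old. By induction, every edge at an old vertex is reached. In particular, every edge of every short cycle through $V$ is reached.

Let $a$ be flippable in $T$. We may assume $T_a\neq V$, so that $a\in V$. By $(\ast)$, it suffices to **join $T$ to an old vertex by a path of reached edges that carry $a$**. If $TV$ carries $a$, it is such a path. Otherwise $a$ labels two sides of the quadrilateral $Q$ of $TV$, and these sides are either opposite or adjacent.

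*Opposite sides.* If the other two sides of $Q$ were both boundary segments, or were labelled by the same arc, then $Q$ would glue up to the whole surface. This would give $S\cong S_{0,0,(1,1)}$ or $S\cong S_{1,1}$, respectively. So some arc $c$ labels exactly one side of $Q$.

Form the pentagon (1), with $c=14$ and with $a$ labelling $12$ and $34$. It passes through $V$, so its edges are reached. Only its first quadrilateral has both $12$ and $34$ as sides. The other four edges therefore carry $a$, and they join $T$ to $V$.

*Adjacent sides.* One diagonal of $Q$ cuts off a folded triangle containing the two sides labelled $a$. Since $a$ is flippable in $T$, this diagonal belongs to $V$.

Write $W=V_c$. Then $c\ne a$ because $a$ is not flippable in $V$, and $c\in T$ because $W\ne T$. The two remaining sides of $Q$ belong to a single triangle of $V$, so the flippable arc $c$ cannot label both. Thus $TV$ carries $c$. Lemma 2 gives a short cycle through $W,V,T,T_c$, and its edges are reached.

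If $c$ labels no side of $Q$, this cycle is a square. The quadrilateral of $TT_c$ has no triangle in common with $Q$, so this edge carries $a$. Its endpoint $T_c$ is a neighbour of $W$, hence old.

Otherwise the cycle is (1), with $c=14$. After reversing the order of $1,2,3,4$ if necessary, $a$ labels $12$ and $23$. Then

$$V=\{13,14\},\qquad T=\{14,24\},\qquad W=\{13,35\}.$$

Neither $1245$ nor $2345$ has both $12$ and $23$ as sides, so the second and third edges of (1) carry $a$. They join $T$ to $\{25,35\}$, which is a neighbour of $W$, hence old. ∎

## 4. Counting embeddings

Embeddings send short cycles to short cycles. By Lemma 1, an embedding of $X_{n+1}$ into any flip graph is therefore determined by its restriction to $X_n$. By Proposition 3, an embedding of $\mathcal F(S)$ into any flip graph is determined by its restriction to $X_0$. Extensions from any $X_n$ are thus unique, and it remains to show that they exist for large $n$.

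**Lemma 4.** *Let $Y$ be a subgraph of a flip graph and let $y$ be a vertex of $Y$. There is an integer $N(Y,y)$ such that, for $n\ge N(Y,y)$, every embedding $X_n\to Y$ sending $U$ to $y$ extends to an embedding $\mathcal F(S)\to Y$.*

*Proof.* Let $E_n$ be the set of embeddings $X_n\to Y$ sending $U$ to $y$. It is finite, because $X_n$ is finite and connected and $Y$ is locally finite. We have just seen that restriction $E_{n+1}\to E_n$ is injective, so

$$|E_0|\ge|E_1|\ge|E_2|\ge\cdots.$$

This sequence is constant from some index $N(Y,y)$ on, and from that index on the restriction maps are bijections. For $n\ge N(Y,y)$, each element of $E_n$ therefore extends successively to $X_{n+1},X_{n+2},\dots$. By Proposition 3, the union of these extensions is an embedding of $\mathcal F(S)$. ∎

**Proof of Theorem A.** Choose representatives $y_1,\dots,y_m$ of the orbits of vertices of $\mathcal F(S')$, and take $n\ge\max_i N(\mathcal F(S'),y_i)$. Let $\lambda\colon X_n\to\mathcal F(S')$ be an embedding. Choose an automorphism $g$ of $\mathcal F(S')$ with $g\lambda(U)=y_i$ for some $i$. By Lemma 4, $g\lambda$ extends to an embedding $\phi$ of $\mathcal F(S)$. Then $g^{-1}\phi$ extends $\lambda$, and we have already proved uniqueness. So $X_n$ is a finite rigid set for $(S,S')$. ∎

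## 5. One rigid set for all targets

**Proof of Theorem B.** Let $k$ be the number of vertices of $X_0$. Consider any surface $S'$, any triangulation $y$ of $S'$, and any subset $D\subseteq y$ with $|y\setminus D|\le k$. Let $\mathcal F_D(S')$ be the subgraph of $\mathcal F(S')$ induced by the triangulations that contain $D$.

If $D=y$, this graph is a single vertex. Otherwise, cut $S'$ along $D$ and discard the pieces that contain no arc of $y\setminus D$; these are single triangles. Triangulations containing $D$ correspond to triangulations of the remaining, possibly disconnected, surface, and this correspondence preserves flips. The arcs of $y\setminus D$ divide that surface into at most $2k$ triangles, which can be glued in only finitely many ways.

Hence, as $S'$, $y$ and $D$ vary, the rooted graphs $(\mathcal F_D(S'),y)$ fall into finitely many isomorphism classes. Choose one integer $N$ for which the conclusion of Lemma 4 holds for all of them.

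Now let $n\ge N$, let $S'$ be any surface, and let $\lambda\colon X_n\to\mathcal F(S')$ be an embedding. Put

$$y=\lambda(U),\qquad D=\bigcap_{T\in X_0}\lambda(T).$$

List the vertices of $X_0$, starting with $U$, so that each later vertex is adjacent in $X_0$ to an earlier one. Each new vertex removes at most one arc from the intersection, so $|y\setminus D|\le k$.

By Lemma 1, an arc common to three consecutive vertices of a short cycle belongs to all its vertices. Induction on $j$ therefore gives $\lambda(X_j)\subseteq\mathcal F_D(S')$ for all $j\le n$. By the choice of $N$, the map $\lambda$ extends to an embedding $\mathcal F(S)\to\mathcal F_D(S')\subseteq\mathcal F(S')$. By the first paragraph of Section 4, this is its only extension to an embedding into $\mathcal F(S')$.

Thus each of $X_N\subseteq X_{N+1}\subseteq\cdots$ is a finite rigid set for every target surface. Their union is $\mathcal F(S)$ by Proposition 3. ∎
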